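\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\newcommand{\cV}{{\cal V}}

\begin{document}

\title{Exact low-frequency scaling of driven domain walls in mean field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the mean field response of a domain wall in a bounded random
force field to a slowly oscillating drive. The area of the velocity
hysteresis loop is at most of order $\omega$ at every amplitude, which
excludes the smaller exponents inferred earlier from simulations. The passage
through the depinning threshold reduces to one ordinary differential equation.
The velocity at threshold scales with the frequency exponent
$\mu=\beta/(1+\beta-1/p)$, where $\beta$ is the dc exponent and $p$ is a static
exponent set by the strongest pinning centres. We also show that the dc force
is a convex function of $\sqrt v$, so that $\beta\le2$.
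\end{abstract}

\maketitle

\section{Introduction}

An elastic wall in a disordered medium stays pinned until the driving force
$h$ exceeds a threshold $h_p$. An oscillating force of large amplitude carries
the wall across this transition in every cycle.

For a constant force, the mean field theory goes back to Fisher
\cite{Fisher}, who found $v\sim(h-h_p)^\beta$ with $\beta=3/2$ for charge
density waves. Narayan and Fisher \cite{NF} obtained $\beta=1$ for forces with
jumps, and this value underlies the expansion about four dimensions
\cite{NF,NSTL}. Kolton and Jagla \cite{KJ} later explained how the two values
are connected for long range elasticity. Scaling arguments give
$\beta=2-1/\alpha$ if the net force vanishes with a power $\alpha$ at the point
of escape \cite{Jagla}. The related problem of a particle pulled by a spring
has been analysed by means of record statistics \cite{LDW,BW}, and it is
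solvable for monotonic driving in a Brownian force field \cite{ABBM,DLW}.

Less is known about oscillating (ac) forces. Glatz, Nattermann and Pokrovsky
\cite{GNP} described the velocity hysteresis in finite dimensions by scaling
and renormalisation group arguments. Sch\"utze and Nattermann \cite{SN} treated
the mean field equation. They obtained $\beta=3/2$ and $\beta=1$ for walls by an
approximate matching of trajectories, but their nontrivial frequency exponents
came from simulations. They reported a velocity at threshold
$v_{h_p}\sim\omega^\mu$ with $\mu\simeq1/2$. For the loop area they found the
exponent $0.82$ at amplitude $h_p$, and $2/3$ or $3/4$ at large amplitude,
depending on the disorder. To our knowledge, the asymptotic values of these
exponents have not been derived since.

Our aim is to treat this problem without uncontrolled approximations. We show
that the loop area is $O(\omega)$ for all bounded disorder, and we obtain the
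full scaling form of the motion at threshold. The exponent $\mu$ turns out not
to be fixed by $\beta$. It also depends on how the wall forgets the preceding
half-cycle. A dependence of the \emph{static} polarisation on the distribution
of pinning strengths is known from charge density waves \cite{Fisher,MF}; here
it enters a dynamical exponent. The results cover both ensembles simulated in
Ref.~\cite{SN}.

Section \ref{sec:eom} fixes the model. In Sec.~\ref{sec:dc} we establish the
properties of the dc problem that are needed later. Section \ref{sec:ac}
contains the results for ac driving. The longer estimates are collected in the
appendices.

\section{\label{sec:eom}Equation of motion}

In the units of Ref.~\cite{SN}, each segment of the wall obeys
\begin{equation}\label{eq:eom}
\partial_tz=\Gamma(\av z-z)+h(t)+g(z),
\end{equation}
with $h(t)=h_0\cos\omega t$ in the ac case. The statistics of $g$ are invariant
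under translations and under $g(z)\to-g(-z)$. Except in App.~\ref{app:gauss} we
assume $|g|\le G$, and we put $\rho=G/\Gamma$. Realisations are locally
Lipschitz continuous. A jump of $g$ is understood as the limit of a steep ramp,
taken before all other limits. None of our general estimates involves $g'$.

With $u=\av z$, $w=u+h/\Gamma$ and $\phi(y)=y-g(y)/\Gamma$,
Eq.~(\ref{eq:eom}) becomes
\begin{equation}\label{eq:eomw}
\partial_tz=\Gamma[w-\phi(z)],\qquad h=\Gamma(w-u).
\end{equation}
Note that $|\phi(y)-y|\le\rho$. We assume $|z-u|\le2\rho$ initially, which
Eq.~(\ref{eq:eom}) preserves. Positive constants independent of $\omega$ and
$v$ are denoted by $c$ and $C$. The symbol $\asymp$ means that a ratio lies
between two such constants, and $\av{X;E}$ is the average of $X$ times the
indicator of the event $E$.

We use two tools. The first is Middleton's no-passing rule \cite{Middleton}.
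For one particle, a larger $w(t)$ and a larger initial position give a larger
$z(t)$. For the whole wall, $z\le\tilde z$ persists if $h<\tilde h$, because
$z\le\tilde z$ implies $w<\tilde w$.

The second tool is translation invariance. Let $Y(y)$ be a nondecreasing
function built from $g$, such that $Y(y)-y$ is stationary, and let $\zeta$ be
its inverse. Then $P(\zeta(w)>y)=P(Y(y)<w)=P(w-Y(0)>y)$, and hence
\begin{equation}\label{eq:inv}
\av{\zeta(w)}=w-\av{Y(0)}.
\end{equation}

Three ensembles serve as examples. In each, the axis is divided into unit cells
$[y_i,y_i+1]$ with a uniformly distributed offset.

(S) Smooth forces: $g=a_if(y-y_i)$ with
$f(y)=\frac14\sin4\pi y-\frac12\sin2\pi y$. The amplitudes are independent,
with density proportional to $(a_+-a)^{n-1}$ on $[a_-,a_+]$. We take
$a_->\Gamma/2\pi$ and $n>1/3$.

(K) Kinked forces: $g$ interpolates linearly between independent values at the
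$y_i$, uniform on $[-G,G]$.

(J) Forces with jumps: $g$ is linear in each cell, and the two end values of
every cell are independent and uniform on $[-G,G]$.

The ensembles K and J are the ``smooth'' and the ``cusped'' disorder of the
simulations in Ref.~\cite{SN}. As there, we take $\Gamma<2G$.

\section{\label{sec:dc}Zero frequency limit}

\subsection{The general picture}

Let $w=vt$ with $v>0$, and put $\kappa=v/\Gamma$. As in Ref.~\cite{ABBM}, we
use the position as the independent variable. If $W(y)$ is the value of $w$ at
which an advancing particle passes $y$, then
\begin{equation}\label{eq:W}
W'=\frac{\kappa}{W-\phi},\qquad W>\phi .
\end{equation}
The difference $e=W_1-W_2>0$ of two solutions obeys
\begin{equation}\label{eq:diff}
e'=-\frac{\kappa e}{(W_1-\phi)(W_2-\phi)}=-\frac{W_1'W_2'}{\kappa}\,e .
\end{equation}
Solutions cannot leave the strip $|W-y-\kappa|\le\rho$, in which
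$W-\phi\le\ell\equiv2\rho+\kappa$. There they approach each other
exponentially. Hence exactly one solution $W_v$ stays in the strip for all $y$.
It increases with $v$, and $W_v(y)-y$ is stationary.

Let $\zeta_v$ be the inverse of $W_v$. By Eq.~(\ref{eq:inv}), $z=\zeta_v(vt)$
solves Eq.~(\ref{eq:eomw}) with the constant force
\begin{equation}\label{eq:H}
H(v)=\Gamma\av{W_v(0)} .
\end{equation}

For later use we integrate Eq.~(\ref{eq:diff}). Since $W_2'\ge W_1'$, the
Cauchy--Schwarz inequality gives, for $y_1<y_2$,
\begin{equation}\label{eq:contr}
e(y_2)\le e(y_1)\exp\left\{-\frac{[W_1(y_2)-W_1(y_1)]^2}{\kappa(y_2-y_1)}\right\}.
\end{equation}

\subsection{Static solution}

Force free points solve $\phi(y)=w$. We call the leftmost one $Z_L(w)$ and the
rightmost one $Z_R(w)$. The function $Z_L$ is the inverse of the running
maximum $M(y)=\max_{y'\le y}\phi(y')$, cf.\ Ref.~\cite{LDW}. Thus $Z_L$ and
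$Z_R$ are static states for the forces $h_p$ and $-h_p$, where
\begin{equation}
h_p=\Gamma\av{M(0)} .
\end{equation}
They confine the wall whenever $|h|\le h_p$. We assume $h_p>0$.

Now start in the state $Z_R(w')$ and raise $w$ quasistatically. The particle
arrives at
\begin{equation}
Z(w;w')=\min\{y\ge Z_R(w'):\phi(y)\ge w\},
\end{equation}
which is nondecreasing in both arguments. After a displacement $s=w-w'\ge0$ the
force is $h_p-D(s)$, with
\begin{equation}\label{eq:D}
D(s)=\Gamma\av{Z(w;w-s)-Z_L(w)} .
\end{equation}
The function $D$ is nonincreasing, with $D(0)=2h_p$. It is continuous, because
$\av{Z(w;w')}$ does not decrease with $w$ and so $D(s)-D(s+a)\le\Gamma a$.

Only realisations in the event $E(w;w')=\{Z_L(w)<Z_R(w')\}$ contribute to $D$.
These still remember the initial state, which requires that $\phi$ drops by $s$
somewhere. We therefore introduce the probability $Q(s)$ that
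$\phi(y_1)-\phi(y_2)\ge s$ for some $y_1<y_2$ in $[-2\rho-1,2\rho+1]$. Both $D$
and $Q$ vanish beyond the largest possible drop $s_*\le2\rho$. The static
exponent $p$ is defined by the behaviour for $x\to0+$,
\begin{equation}\label{eq:p}
D(s_*-x)\simeq D_0x^p,\qquad Q(s_*-x)\le Cx^{p-1}.
\end{equation}
Appendix \ref{app:p} verifies both relations, with $p=n+1$ for S and $p=3$ for
K and J.

\subsection{Scaling behaviour above depinning}

Since $W_v$ increases and exceeds $\phi$, the lag $e=W_v(0)-M(0)$ is positive.
We have $H(v)-h_p=\Gamma\av e$.

Take any $\eta>0$. The points $y\le0$ with $W_v(y)>M(0)+\eta$ lie in
$[-\ell,0]$. Integrating Eq.~(\ref{eq:W}) over them gives
\begin{equation}\label{eq:up}
e\le\eta+\kappa\int_{-\ell}^0\frac{dy}{\eta+M(0)-\phi(y)} .
\end{equation}
Let $y_0\le0$ be the last point with $\phi(y_0)=M(0)$. Integration from $y_0$
gives the lower bound
\begin{equation}\label{eq:low}
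e\ge\kappa\int_{y_0}^0\frac{dy}{e+M(0)-\phi(y)} .
\end{equation}
With $\eta=\sqrt{\kappa\ell}$, Eq.~(\ref{eq:up}) shows that for every
realisation
\begin{equation}\label{eq:sqrt}
0<W_v-M\le2\sqrt{\kappa\ell}.
\end{equation}

Next, consider two velocities, with solutions $W_1$ and $W_2$, and weights
$\theta_1+\theta_2=1$. Put $\bar W=\sum_j\theta_jW_j$ and $q_j=W_j-\phi$. Then
\begin{equation}
\bar W'(\bar W-\phi)=\sum_j\frac{\theta_j\kappa_j}{q_j}\sum_j\theta_jq_j
\ge\Big(\sum_j\theta_j\sqrt{\kappa_j}\Big)^2\equiv\bar\kappa .
\end{equation}
Hence $W_{\Gamma\bar\kappa}-\bar W$ decays at least exponentially in $y$
wherever it is positive. Being bounded as $y\to-\infty$, it is nowhere
positive. We conclude that $W_v(y)$, and with it \emph{the force $H(v)$, is a
convex function of $\sqrt v$}.

In particular, $H$ increases strictly from $h_p$. We denote its inverse by
$V(h)$, extended as an odd function that vanishes for $|h|\le h_p$. As
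$\sqrt V$ is concave above threshold,
\begin{equation}
\frac{d\ln V}{d\ln(h-h_p)}\le2\qquad(h>h_p)
\end{equation}
for any bounded disorder. The value $2$ is the limit of the scaling prediction
$2-1/\alpha$ \cite{Jagla}.

Convexity also bounds the slope of $W_v$ as a function of $\sqrt\kappa$ by
$(W_{4v}-M)/\sqrt\kappa$. With Eq.~(\ref{eq:sqrt}) we obtain, for
$\kappa_1\le\kappa_2\le\kappa_0$,
\begin{equation}\label{eq:lip}
0\le W_{v_2}-W_{v_1}\le K(\sqrt{\kappa_2}-\sqrt{\kappa_1}),
\end{equation}
where $K=4\sqrt{2\rho+4\kappa_0}$.

\subsubsection{Smooth disorder}

In the ensemble S, $|\phi'|+|\phi''|$ is bounded away from zero. The set where
$M(0)-\phi\le r$ then has measure at most $C\sqrt r$ in $[-\ell,0]$, and
Eq.~(\ref{eq:up}) with $\eta=\kappa^{2/3}$ gives $e\le C\kappa^{2/3}$.

If $y_0=0$, then almost surely $\phi'(0)>0$ and $e=O(\kappa)$. If $y_0<0$, the
particle has passed a fold of curvature $b=g''(y_0)/\Gamma$. The classical
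result for the slow passage through a nondegenerate fold \cite{KS} gives
$e\simeq\Omega(2\kappa^2/b)^{1/3}$, where $-\Omega=-2.338\ldots$ is the first
zero of the Airy function. The uniform bound allows us to average:
\begin{equation}\label{eq:S}
H-h_p\simeq\Omega(2\Gamma^2v^2)^{1/3}\av{g''(y_0)^{-1/3};\,y_0<0}.
\end{equation}
This is Fisher's law $\beta=3/2$. The matching of Ref.~\cite{SN} gives the
factor $3$ in place of $2^{1/3}\Omega=2.946\ldots$

\subsubsection{Piecewise linear disorder}

For K and J, the interval $[-\ell,0]$ meets a bounded number of cells. A cell
with $|\phi'|=b$ contributes at most $b^{-1}\ln(1+b/\eta)$ to the integral in
Eq.~(\ref{eq:up}), and $b$ has a bounded density. With $\eta=\kappa$ we get
$\av e\le C\kappa\ln^2\kappa$.

For the converse, let the origin lie in the right half of a cell at whose left
end $g\in[-G,-G+c]$, with $c$ small. For J we also require that $g$ exceeds
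$-G+c$ just before this cell. Then $\phi=M$ at the left end. Because
$\Gamma<2G$, the slope $\phi'=-b$ has a density bounded below for small $b>0$.
Equation (\ref{eq:low}) gives $e\ge(\kappa/b)\ln(1+b/2e)$. For $b^2>2\kappa$
this implies $e\ge(\kappa/2b)\ln(b^2/2\kappa)$. Integrating over $b$, we arrive
at
\begin{equation}\label{eq:KJ}
H(v)-h_p\asymp v\ln^2(1/v).
\end{equation}
Thus $\beta=1$, with the same logarithmic correction for both ensembles. The
smooth correlator of K does not lead to $\beta=3/2$, and the value $1.51$
measured in Ref.~\cite{SN} is an effective exponent.

Equations (\ref{eq:S}) and (\ref{eq:KJ}) are of the common form
\begin{equation}\label{eq:beta}
V(h_p+\delta)\asymp\delta^\beta/\ln^k(1/\delta),\qquad k\ge0 .
\end{equation}

\section{\label{sec:ac}Finite frequencies}

\subsection{General description of the motion}

We first compare the true displacement with the adiabatic one. Let
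\begin{equation}
r(t)=u(t)-\int^tV(h(t'))\,dt' .
\end{equation}
For $h>h_p$, write the sliding state with mean position $b$ as
$S_h(b)=\zeta_{V(h)}(b+h/\Gamma)$, and put $S_{h_p}(b)=Z_L(b+h_p/\Gamma)$. This
state is the inverse of $y\mapsto W_v(y)-\av{W_v(0)}$. Therefore
$|S_h(b)-b|\le2\rho$, and Eq.~(\ref{eq:lip}) gives
\begin{equation}\label{eq:step}
S_h(b)\le S_{h'}\big(b+K|\sqrt{\kappa}-\sqrt{\kappa'}|\big).
\end{equation}
Here $\kappa=V(h)/\Gamma$, $\kappa'=V(h')/\Gamma$, and $K$ is evaluated at
$\kappa_0=V(h_0)/\Gamma$.

Consider an interval of time in which $h(t)>h_p$. At its beginning,
$z\le S_h(b)$ with $b=u+4\rho$. Approximate $h(t)$ from above by a step
function. Between two steps $S_h(b)$ is an exact solution with $\dot b=V(h)$,
so it is not overtaken. At a step, the inequality is maintained by increasing
$b$ as in Eq.~(\ref{eq:step}). These increments add up to $K$ times the total
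variation of $\sqrt\kappa$, which is at most $2\sqrt{\kappa_0}$.

The lower bound follows in the same way, and the case $h<-h_p$ follows by
symmetry. For $|h|\le h_p$ we use $Z_L$ and $Z_R$ as bounds. In each of the
three ranges, therefore,
\begin{equation}\label{eq:R}
|r(t)-r(t')|\le R\equiv4\rho+2K\sqrt{\kappa_0}.
\end{equation}
For $h_0>h_p$ the wall travels a distance of order $1/\omega$ per half-cycle.
Yet it departs from the adiabatic trajectory by only a bounded amount.

\subsection{Velocity exponent}

Let $h_0>h_p$. We follow the rising branch and choose $t=0$ where $h=h_p$. The
sweep rate there is
\begin{equation}
\varepsilon=\omega\sqrt{h_0^2-h_p^2}.
\end{equation}
Let $w_0$ be the minimum of $w$ in the preceding negative half-cycle, and put
$s=w-w_0$.

In App.~\ref{app:turn} we show that the wall passes through the static state of
the negative threshold. There is a time $t_2$ on the rising branch with
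$h(t_2)=-h_p+O(\sqrt\omega)$ and
\begin{equation}\label{eq:turn}
Z_R(w_0)\le z(t_2)\le Z_R(w_0+\eta_0),\quad\eta_0=O(\sqrt\omega).
\end{equation}
Afterwards the force must supply the static part $h_p-D(s)$ and the dynamic
part $H(\dot s)-h_p$. This suggests the closed equation $\dot s=V(h+D(s))$. We
now state in which sense it is exact.

Assume Eqs.~(\ref{eq:p}) and (\ref{eq:beta}), with $p\beta>2$. This holds for
S, K and J. The four relations
\begin{align}
\delta_*&=D_0x_*^p,& v_*&=V(h_p+\delta_*),\nonumber\\
t_*&=\delta_*/\varepsilon,& x_*&=v_*t_*\label{eq:scales}
\end{align}
fix scales of force, velocity, time and length. We define
\begin{equation}
X_\omega(\tau)=\frac{s(\tau t_*)-s_*}{x_*},\quad
\cV(Y)=\lim_{\omega\to0}\frac{V(h_p+\delta_*Y)}{v_*},
\end{equation}
with $\cV(Y)=0$ for $Y\le0$.

If the ratio of the two sides of Eq.~(\ref{eq:beta}) converges, as it does for
S, then $\cV(Y)=Y^\beta$. Otherwise the limit is taken along a subsequence.
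Every sequence has such a subsequence, because $\sqrt V$ is concave. Every
limit is continuous, increases strictly for $Y>0$, and satisfies
$cY^\beta\le\cV\le CY^\beta$.

Our result, derived in Apps.~\ref{app:ineq} and \ref{app:limit}, is that
$X_\omega$ converges uniformly on bounded intervals to the unique solution of
\begin{equation}\label{eq:ode}
\frac{dX}{d\tau}=\cV\big(\tau+(-X)_+^p\big)
\end{equation}
with $X+|\tau|^{1/p}\to0$ for $\tau\to-\infty$. Here $(x)_+=\max(x,0)$.

Since $\delta_*\ll x_*$, the mean position $u$ has the same scaling limit as
$w$. Let $v_{h_p}$ be the velocity of the wall averaged over
$|t|\le\theta t_*$. Letting first $\omega\to0$ and then $\theta\to0$, we find
$v_{h_p}/v_*\to X'(0)$, which is finite and positive. Equations
(\ref{eq:beta}) and (\ref{eq:scales}) give
$\varepsilon\asymp\delta_*^{1+\beta-1/p}/\ln^k(1/\delta_*)$. Hence
\begin{equation}\label{eq:mu}
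v_{h_p}\asymp\frac{\omega^\mu}{[\ln(1/\omega)]^{k(1-\mu)}},\qquad
\mu=\frac{\beta}{1+\beta-1/p}.
\end{equation}

For smooth disorder this yields
\begin{equation}
\mu=\frac{3(n+1)}{5n+3}\qquad\text{(S)} .
\end{equation}
At fixed $\beta=3/2$, the exponent thus takes every value between $3/5$ and
$6/7$. A uniform distribution of amplitudes gives $\mu=3/4$. For the two
piecewise linear ensembles we obtain
\begin{equation}\label{eq:muKJ}
v_{h_p}\asymp\omega^{3/5}[\ln(1/\omega)]^{-4/5}\qquad\text{(K, J)} .
\end{equation}

The exponents measured for K and J in Ref.~\cite{SN}, $0.51$ and $0.48$, are
close to each other but smaller than $3/5$. We have not analysed the crossover
and can only suggest a reason. The power law (\ref{eq:p}) is produced by rare,
nearly maximal drops, and at moderate frequencies the effective $p$ may be
larger. For $p\to\infty$, Eq.~(\ref{eq:mu}) tends to $\beta/(1+\beta)$, which
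is $1/2$ for $\beta=1$. This limit is also what a Kibble--Zurek estimate
\cite{Zurek} gives for a relaxation time $1/v$.

\subsection{The area of the hysteresis loop}

The area is $A=\int\dot u\,\dot h\,dt$, taken between two successive maxima of
$h$. The adiabatic part drops out, since $\oint V(h)\,dh=0$. An integration by
parts gives
\begin{equation}\label{eq:A}
A=\omega^2\int r(t)\,h(t)\,dt ,
\end{equation}
in which a constant shift of $r$ is immaterial. One period consists of at most
five of the intervals considered in Eq.~(\ref{eq:R}), and
$\int|h|\,dt=4h_0/\omega$. Therefore
\begin{equation}\label{eq:area}
|A|\le20\,R\,h_0\,\omega .
\end{equation}

This bound holds at every frequency and amplitude, for all bounded disorder. It
requires neither Eq.~(\ref{eq:p}) nor Eq.~(\ref{eq:beta}). In particular, it
applies to K and J, so the exponents $0.82$, $2/3$ and $3/4$ of Ref.~\cite{SN}
cannot describe the limit $\omega\to0$. They are also excluded for smooth
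Gaussian forces, for which App.~\ref{app:gauss} gives
$|A|\le C\omega\ln(1/\omega)$.

The power of $\omega$ in Eq.~(\ref{eq:area}) is optimal. To see this, let
$s(h)$ solve $h_p-D(s)=h$, and put $U(h)=s(h)-h/\Gamma$. This function equals
$\av{Z(s(h);0)}$ and is therefore nondecreasing. For $h_0>h_p$ and $|h|<h_p$,
the position on the rising branch converges to $w_0+U(h)$ for almost all $h$
(App.~\ref{app:limit}). The falling branch follows by symmetry. The sliding
intervals contribute at most $20R\,\omega\sqrt{h_0^2-h_p^2}$ to
Eq.~(\ref{eq:A}). Up to terms that vanish with $\omega$,
\begin{equation}
\frac A\omega=2\int_{-h_p}^{h_p}\frac{U(h)\,h\,dh}{\sqrt{h_0^2-h^2}}
+O\Big(\sqrt{h_0^2-h_p^2}\Big).
\end{equation}
The integral is positive unless $U$ is constant, that is, unless the pinned
wall is perfectly rigid. Apart from this case, $A\asymp\omega$ in a whole range
of amplitudes above threshold.

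\section{Conclusions}

We have shown that the mean field dc force is convex in $\sqrt v$. As a
consequence, an ac-driven wall stays within a bounded distance of its adiabatic
trajectory during a cycle, and the loop area is at most linear in the
frequency. The nontrivial scaling is found in the passage through the
threshold. It is governed by Eq.~(\ref{eq:ode}) and involves the static
exponent $p$ in addition to $\beta$.

Several questions remain open. Our $v_{h_p}$ is averaged over an arbitrarily
small fraction of $t_*$, and we have not excluded faster oscillations of the
instantaneous velocity. For K and J, Eq.~(\ref{eq:muKJ}) is established up to
constant factors. We have not determined the coefficient of $\omega$ in $A$ at
large amplitude, where the inner and outer loops compete. Finally, the
derivation of $\mu$ covers neither $p\beta\le2$ nor unbounded disorder.

\appendix

\section{\label{app:turn}The turning point}

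By Eq.~(\ref{eq:R}), $u$ decreases by an amount of order $1/\omega$ in the
negative half-cycle. Hence $z\ge Z_R(w_0)$ at its beginning. This persists
while $w\ge w_0$, and it implies $w\ge w_0+(h+h_p)/\Gamma$. Consequently
$w\ge w_0$ and $z\ge Z_R(w_0)$ hold throughout the rising branch. Moreover
$h(t_1)\le-h_p$ at the time $t_1$ of the minimum.

Put $t_2=t_1+\omega^{-1/2}$. Let $w_0+d$ be the maximum of $w$ on $[t_1,t_2]$,
attained at time $t$. Up to then, a particle can advance only across points
with $y>Z_R(w_0)$ and $\phi(y)\le w_0+d$. The first condition means
$\min_{y'\ge y}\phi(y')>w_0$. By translation invariance, the mean measure of
these points is $\av{(d-\xi)_+}$, where
\begin{equation}
\xi=\phi(0)-\min_{y\ge0}\phi(y).
\end{equation}
We have $0\le\xi\le2\rho$ and $\av\xi=h_p/\Gamma$. Since $w=u+h/\Gamma$,
\begin{equation}
d\le\av{(d-\xi)_+}+h_0\sqrt\omega/\Gamma .
\end{equation}
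Now $d-\av{(d-\xi)_+}=\av{\min(d,\xi)}\ge\av\xi\min(1,d/2\rho)$. For small
$\omega$ it follows that $d\le2\rho h_0\sqrt\omega/h_p$.

During $[t_1,t_2]$, a particle to the right of $Z_R(w_0+d+\eta)$ moves left
with speed at least $\Gamma\eta$. It has to cover a bounded distance, so
$\eta=C\sqrt\omega$ suffices. This proves Eq.~(\ref{eq:turn}), whose average
gives $h(t_2)=-h_p+O(\sqrt\omega)$. The time $t_2$ lies on the rising branch,
since otherwise the wall would still slide far below $w_0$.

For $t\ge t_2$ on the rising branch, the no-passing rule now gives
\begin{equation}\label{eq:conf}
Z_R(w_0)\le z(t)\le Z(\bar w;w_0'),\qquad w_0'=w_0+\eta_0,
\end{equation}
where $\bar w$ is the maximum of $w$ on $[t_2,t]$.

\section{\label{app:ineq}Two inequalities for slow motion}

Let $v$ be small and $\lambda=\sqrt v\ln(1/v)$. The quantity
$e_v=C\exp[-c\ln^2(1/v)]$ vanishes faster than any power of $v$. We consider a
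time $t\ge t_2+\lambda/v$ on the rising branch and write $w=w(t)$.

(a) If $w(t')\ge w-v(t-t')$ for $t-\lambda/v\le t'\le t$, then
\begin{equation}\label{eq:a}
h(t)\le H(v)-D(s)+\Gamma[2\lambda Q(s)+e_v].
\end{equation}

(b) If $w(t')\le w-\min\{v(t-t'),\lambda\}$ for $t_2\le t'\le t$, and if
$s'=s-\lambda-\eta_0\ge0$, then
\begin{equation}\label{eq:b}
h(t)\ge H(v)-D(s')-\Gamma[\lambda Q(s')+e_v].
\end{equation}

Both rest on a static estimate. For $0<a\le1$, $w_2\in[w_1,w_1+a]$ and
$w_2\ge w'$,
\begin{equation}\label{eq:shift}
\av{Z(w_1+a;w')-Z(w_1;w');E(w_2;w')}\le aQ(w_2-w').
\end{equation}
To prove it, write the left side as an integral over $y$ of the probability
that $E$ occurs and $Z(w_1;w')\le y<Z(w_1+a;w')$. In this event $\phi$ drops by
$w_2-w'$ within a distance $2\rho+1$ of $y$. Translate $y$ to the origin. For
fixed $g$, the function $F(b)=Z(w_1+b;w'+b)$ is nondecreasing, and the
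contributing translations satisfy $F(b)\le0<F(b+a)$. They have measure at most
$a$, which gives Eq.~(\ref{eq:shift}).

To derive (a), start a test particle at time $t-\lambda/v$ at the position
$w-\lambda-C$. For $C$ large enough it lies behind both the true particle and
$\zeta_v(w-\lambda)$. Drive it with $w-v(t-t')$. It stays behind the true
particle and covers a bounded distance, while its function $W>W_v$ rises by
$\lambda$. Equation (\ref{eq:contr}) yields $z(t)\ge\zeta_v(w-e_v)$.

Furthermore, the true particle has speed at least $\Gamma\lambda$ as long as it
is behind $Z(w-2\lambda;w_0)$. Since $\lambda^2/v\to\infty$, it reaches this
point by time $t$. As $\zeta_v(w-e_v)\le Z_L(w)$, we have
\begin{equation}
z(t)-\zeta_v(w-e_v)\ge1_E\,[Z(w-2\lambda;w_0)-Z_L(w)],
\end{equation}
with $E=E(w;w_0)$. Averaging with Eqs.~(\ref{eq:H}), (\ref{eq:D}) and
(\ref{eq:shift}) gives Eq.~(\ref{eq:a}).

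For (b), let $E=E(w-\lambda;w_0')$. Outside $E$, Eq.~(\ref{eq:conf}) gives
$z\le Z_L(w-\lambda)$ at time $t-\lambda/v$. Start the test particle there,
with the same linear drive. It now stays ahead of the true particle. By
Eq.~(\ref{eq:sqrt}), $W_v$ exceeds its function $W$ by at most $\lambda/2$
initially. Thus $W_v$ rises by at least $\lambda/2$ along the way, and
Eq.~(\ref{eq:contr}) gives $z(t)\le\zeta_v(w+e_v)$.

On $E$ we use $z(t)\le Z(w;w_0')$ and $\zeta_v(w)\ge Z_L(w-\lambda)$.
Altogether,
\begin{equation}
z(t)-\zeta_v(w+e_v)\le1_E\,[Z(w;w_0')-Z_L(w-\lambda)].
\end{equation}
The average of this inequality is Eq.~(\ref{eq:b}).

\section{\label{app:limit}Derivation of the scaling form}

We compare $s(t)$ with trial paths at the time of a first contact, a method
familiar from viscosity solutions \cite{CIL}. From $p\beta>2$ and $\beta\le2$
we have $p>1$ and $p(\beta+1)>3$. Therefore $\eta_0\ll x_*$, and
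$\lambda\ll x_*$ for $v\asymp v_*$. For such $v$ and bounded $X_\omega$, the
time $\lambda/v$ is $o(t_*)$, and the square brackets in Eqs.~(\ref{eq:a}) and
(\ref{eq:b}) are $o(\delta_*)$.

\emph{Upper bound at early times.} Whenever $w$ reaches a new maximum above
$w_0'$, the average of Eq.~(\ref{eq:conf}) gives
\begin{equation}\label{eq:rec}
h\ge h_p-D(s-\eta_0).
\end{equation}
Since $h$ increases, it follows that $X_\omega\le-|\tau|^{1/p}+o(1)$ from $t_2$
up to any fixed $\tau<0$.

\emph{Lower bound at early times.} On the whole range $0<x\le s_*$ we have
$D(s_*-x)\ge cx^p$ and $Q(s_*-x)\le Cx^{p-1}$. Let $v(x)=V(h_p+c_1x^p)$ with a
small constant $c_1$, and fix a large $\Lambda$. Take the trial path $s_*-x(t)$
with $\dot x=-v(x)$. It starts from $x=s_*+1$ at $t=-(\Lambda+1)t_*$ and stops
at $x=Lx_*$.

Since $s\ge0$, a first contact has $x\le s_*$. We apply (a) with $v=v(2x)$.
Because $p\beta>2$, the ratio $\lambda/x$ is uniformly small for small $c_1$.
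The trial path is then no faster than $v$ during the preceding time
$\lambda/v$, as (a) requires. Equation (\ref{eq:a}) gives $h\le h_p-cx^p/2$.
For large $L$ this contradicts $h\ge h_p-(\Lambda+2)\delta_*$, so there is no
contact.

By Eq.~(\ref{eq:beta}), $v(x)\ge c'v_*(x/x_*)^{p\beta}$. The path therefore
stops after a time $Ct_*L^{1-p\beta}$, which is less than $t_*$ for large $L$.
Hence $X_\omega\ge-L$ for $\tau\ge-\Lambda$, with $L$ independent of $\omega$.

\emph{The critical region.} For small $\sigma>0$, let $X_\pm$ solve
\begin{equation}
X_\pm'=\cV\big(\tau\pm\sigma+(-X_\pm)_+^p\big),
\end{equation}
with $X_+(-\Lambda)=-(\Lambda-\sigma/2)^{1/p}$ and $X_-(-\Lambda)=-L-1$. The
argument of $\cV$ is positive initially. It stays positive, since its
derivative would be $1$ at a zero. By the two preceding bounds, $X_\omega$
starts between $X_-$ and $X_+$, and it cannot touch them before a fixed
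interval of $\tau$ has elapsed.

At a first contact with $X_-$, (a) applies with $v=v_*[X_-'+o(1)]$. Dividing
Eq.~(\ref{eq:a}) by $\delta_*$ after subtracting $h_p$, we get
\begin{equation}
\tau\le\cV^{-1}(X_-')-(-X_-)_+^p+o(1)=\tau-\sigma+o(1),
\end{equation}
which is impossible. A first contact with $X_+$ gives
$\tau\ge\tau+\sigma-o(1)$ by (b). Now let $\omega\to0$ and then $\sigma\to0$.
Every limit of $X_\omega$ lies between two solutions of Eq.~(\ref{eq:ode}) that
start at $\tau=-\Lambda$, on or below the curve $N(\tau)=-|\tau|^{1/p}$.

\emph{Loss of the initial condition.} Such solutions stay below $N$ for
$\tau<0$. The gap $y=N-X$ obeys
\begin{equation}
y'\le N'-\cV(y^p).
\end{equation}
Here $N'\to0$ for $\tau\to-\infty$, and $\int^\infty dy/\cV(y^p)$ converges.
For any $a>0$ and large $\Lambda$, the gap therefore falls below $a$ within a
time that depends neither on $\Lambda$ nor on its initial value. Afterwards the
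distance between two solutions cannot grow, because the right side of
Eq.~(\ref{eq:ode}) does not increase with $X$. The limit $\Lambda\to\infty$
thus yields a unique solution, and $X_\omega$ converges to it.

Finally, $X$ has a bounded slope near $\tau=0$ and lies below $N$, whose slope
diverges there. Hence $X(0)<0$ and $X'(0)=\cV(|X(0)|^p)>0$. Comparison with the
solutions for $cY^\beta$ and $CY^\beta$ bounds $X'(0)$ from both sides,
uniformly over the possible $\cV$.

\emph{The pinned range.} Let $|h|<h_p$ be a value for which $s(h)$ is unique.
This excludes only countably many values. Equation (\ref{eq:rec}) gives
$s\le s(h)+o(1)$. For the converse, take a trial path of small constant speed
$v$ from $-1$ to $s(h)-a$, with $a>0$. The force changes by $O(\omega/v)$ while
it runs. Since $h_p-D(s(h)-a)<h$, Eq.~(\ref{eq:a}) with $Q\le1$ excludes a
contact for small $v$. Thus $s\to s(h)$. This step does not use
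Eqs.~(\ref{eq:p}) and (\ref{eq:beta}).

\section{\label{app:p}The static exponent}

In each ensemble there is one candidate per cell for a nearly maximal drop of
$\phi$. We denote its depth by $\Delta$.

For S it runs from the maximum to the minimum of $\phi$ in a cell. Its depth is
a smooth function of $a_i$ with positive derivative. For K it runs between
adjacent nodes, with $\Delta=[g(y_{i+1})-g(y_i)]/\Gamma-1$ and $s_*=2\rho-1$.
For J it is the jump at a node, with $\Delta=[g(y_i+)-g(y_i-)]/\Gamma$ and
$s_*=2\rho$. A drop deeper than $s_*-x$, with $x$ small, must be of this kind,
because any additional distance reduces the largest attainable depth by that
distance. Hence
\begin{equation}
P(\Delta\ge s_*-x)\simeq
\begin{cases}
\text{const}\times x^n&\text{(S)},\\
x^2/8\rho^2&\text{(K, J)},
\end{cases}
\end{equation}
and $Q(s)\le CP(\Delta\ge s)$.

The event $E(s;0)$ occurs if $\phi\ge s$ at the top of such a drop and
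$\phi\le0$ at its bottom. For given $\Delta$, this confines the position of the
drop to an interval of length $(\Delta-s)_+$. So $P(E)=\av{(\Delta-s)_+}$ for
$s$ near $s_*$.

On $E$ and for $s\to s_*$, the point $Z_L(s)$ tends to the top of the drop. The
point $Z(s;0)$ tends to the first point beyond the bottom at which $\phi$
regains the height of the top. Their distance is bounded and converges in
distribution to a positive variable $\Sigma$. We obtain
\begin{equation}
D(s)\simeq\Gamma\av\Sigma\av{(\Delta-s)_+}.
\end{equation}
This is Eq.~(\ref{eq:p}), with $p=n+1$ for S, and with $p=3$ and
$D_0=\Gamma\av\Sigma/24\rho^2$ for K and J.

\section{\label{app:gauss}Gaussian disorder}

Let $g$ be stationary and Gaussian with smooth realisations. We start from
$z=0$ and consider a fixed number of periods. The supremum of $|g|$ on a unit
interval has a Gaussian tail, by the Borell--TIS inequality \cite{AT}. Summing
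over intervals, so has $Y=\sup_z|g(z)|/\sqrt{\ln(2+|z|)}$.

Let $m(t)$ be the running maximum of $|w|$. Equation (\ref{eq:eomw}) gives
$|z|\le2m+C(1+Y^2)$, and the average of Eq.~(\ref{eq:eom}) then gives
$|\dot u|\le C\sqrt{\ln(2+m)}$. Hence $m\le\omega^{-2}$ for small $\omega$.

Now truncate $g$ at $\pm G$, with $G=C_1\ln(1/\omega)$, and drive the truncated
particles with the same $w(t)$. For large $C_1$ they coincide with the true
ones, except with probability at most $\omega^{10}$. By the Cauchy--Schwarz
inequality, the two mean positions differ by less than $a/\Gamma$, where
$a=\omega^2$. The truncated particles therefore solve Eq.~(\ref{eq:eom}) with a
force between $h-a$ and $h+a$.

We apply the argument leading to Eq.~(\ref{eq:R}) to these two forces. The
force spends a time $O(\sqrt a/\omega)$ within $a$ of any given level, and $V$
is monotonic with $V(h)\le h+G$ for $h>0$. Thus
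$\int[V(h+a)-V(h-a)]\,dt=O(G)$. Since also $R=O(G)$, the function $r$ varies by
$O(G)$ over a period. Equation (\ref{eq:A}) then gives
$|A|\le C\omega\ln(1/\omega)$.

\end{document}
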